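\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title{Crystals from equal distances:\\ uniformly distributed point sets in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If all points of a discrete set in $\R^d$ have the same list of distances to the other points, how symmetric must the set be? Such sets are the supports of the $0$-dimensional uniformly distributed measures of geometric measure theory. Kirchheim and Preiss classified them on the line, and in the plane when they are bounded; in both cases they are homogeneous. Laurain and Petrache asked whether every planar example is homogeneous, and whether the examples can be classified in dimension $d\ge2$. We treat these questions as problems about balanced colorings of networks. First, we show that exotic Latin colorings of the square and triangular lattices give uniformly distributed planar sets that are not homogeneous. Second, we show that homogeneity can fail only by a finite amount: in every dimension, the symmetry group of a uniformly distributed set has finitely many orbits on the set. In particular, a relatively dense uniformly distributed set is periodic, and each list of distances is realized by finitely many sets up to isometry. Third, we show that a relatively dense set is periodic if and only if its points have finitely many different lists of distances. A continuous version of the construction gives a smooth, compact, connected example that is not homogeneous.
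\end{abstract}

\section{Motivation}

A nonzero Radon measure $\mu$ on $\R^d$ is \emph{uniformly distributed} if, for every $r>0$, all balls of radius $r$ centered on its support have the same measure. The notion goes back to \cite[Christensen]{C70}, and it is central to the rectifiability theorem of \cite[Preiss]{P87}. The obvious examples are the \emph{homogeneous} measures, which are invariant under a group of isometries that is transitive on the support. The light cone of \cite[Kowalski and Preiss]{KoP87} and the cones of \cite[Nimer]{N16} are not homogeneous. Such examples are scarce, and few classification results are known; see \cite[Engelstein and Guill\'en-Mola]{EG25} for a recent account.

Even the atomic case has remained open. It was shown in \cite[Kirchheim and Preiss]{KiP02} that all uniformly distributed measures on $\R$ are homogeneous, and that so are those on $\R^2$ with bounded support. The same conclusion was reached in \cite[Laurain and Petrache]{LP19} for measures supported on a connected curve. Question~5 of \cite{LP19} lists three open problems about $0$-dimensional uniformly distributed measures:
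\begin{itemize}
\item[(Q1)] Can such a measure fail to be homogeneous?
\item[(Q2)] Can this happen in the plane?
\item[(Q3)] Can these measures be classified in $\R^d$ for $d\ge2$?
\end{itemize}
In high dimensions (Q1) is easy: the standard spherical embedding of a strongly regular graph that is not vertex-transitive gives a finite example. Such embeddings are used for a related purpose in \cite[Cohn {\it et al.}]{CEKS10}. The difficulty in (Q2) and (Q3) lies with unbounded sets. To our knowledge, it was not known whether an infinite uniformly distributed set in the plane must have any symmetry at all.

A similar issue arises in crystallography. The local theorems of \cite[Delone {\it et al.}]{DDSG76} and \cite[Dolbilin {\it et al.}]{DLS98} deduce periodicity from the congruence of clusters around the points of a set. A list of distances carries much less information than a cluster, because it omits all directions.

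It also arises in network dynamics. There, patterns of synchrony correspond to \emph{balanced colorings} \cite[Stewart {\it et al.}]{SGP03}, which are defined by counting inputs. The orbits of a symmetry group form a balanced coloring, but there can be others, called \emph{exotic}. In \cite[Franci {\it et al.}]{FGSBL22}, exotic two-color Latin rectangles produce equilibria of decision networks that symmetry does not predict. On the square lattice with nearest neighbor coupling, balanced colorings need not even be periodic \cite[Wang and Golubitsky]{WG05}. On the square and triangular lattices they become periodic when next nearest neighbors are also coupled \cite[Antoneli {\it et al.}]{ADGW05}.

In this paper we ask: How far can equality of distances be from symmetry? We take from \cite{FGSBL22} the idea of separating balance from symmetry by means of Latin patterns, and we apply it to networks whose arrow types are Euclidean distances. This answers (Q2). We then prove that these networks have no aperiodic behavior, which gives a structural answer to (Q3) in every dimension.

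Distance networks are introduced in Section~\ref{S:networks}, where the main results are stated. The planar examples are constructed in Section~\ref{S:exotic}. Section~\ref{S:limits} studies limits of point sets, and shows that some limit of translates of a uniformly distributed set fills out a linear subspace. Section~\ref{S:rigid} proves the Rigidity Lemma (Theorem~\ref{T:rigid}), which says that a suitable limit is determined by one bounded patch. It is used in Section~\ref{S:structure} to prove the structure theorems. Connected examples are discussed in Section~\ref{S:connected}.

\section{Uniform distribution through distance networks}
\label{S:networks}

\subsection{Terminology}

We write $B(x,r)$ and $B[x,r]$ for open and closed balls, and $\pi_W$ for orthogonal projection onto a linear subspace $W$. A \emph{point set} is a nonempty subset $X\subset\R^d$ that meets every ball in a finite set. It is \emph{relatively dense} if $\dist(\cdot,X)$ is bounded.

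{\bf Spectra}: The \emph{spectrum} of $x\in X$ is the function
\[
n_x(r)=\#\{y\in X:|x-y|=r\},\qquad r\ge0 .
\]
The set $X$ is \emph{uniformly distributed} if all its points have the same spectrum. A uniformly distributed measure is $0$-dimensional when it has an atom. In that case all points of the support are atoms of equal mass. So these measures are exactly the positive multiples of the counting measures of uniformly distributed point sets.

{\bf Crystals}: Let $\Sym(X)$ be the group of isometries of the affine hull of $X$ that map $X$ onto itself. We call $X$ \emph{homogeneous} if $\Sym(X)$ has one orbit on $X$, and a \emph{crystal} if it has finitely many. We call $X$ \emph{periodic} if it is a finite union of translates of a lattice of rank $d$.

\subsection{Balance versus symmetry}

The \emph{distance network} of $X$ has the points of $X$ as nodes. Any two distinct nodes are joined by an arrow whose type is their distance.

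\begin{definition}
A coloring of $X$ is \emph{balanced} if, for each color $c$ and each $r$, the number of nodes of color $c$ at distance $r$ from a node $x$ depends only on the color of $x$. A balanced coloring is \emph{orbital} if its color classes are the orbits of a subgroup of $\Sym(X)$, and \emph{exotic} otherwise.
\end{definition}

Every color class of a balanced coloring is a uniformly distributed set. Moreover, $X$ is uniformly distributed exactly when its one-color coloring is balanced, and homogeneous exactly when that coloring is orbital. Thus (Q2) asks for an exotic pattern.

\subsection{Main results}

\begin{theorem}\label{T:plane}
The set
\[
X=\{(a,b)\in\Z^2:\ a+2b\equiv 0,\pm1 \pmod 5\}
\]
is uniformly distributed and not homogeneous. There are also two uniformly distributed subsets of the triangular lattice with the same spectrum, exactly one of which is homogeneous.
\end{theorem}

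By the results of \cite{KiP02} quoted above, no such example is bounded in the plane or lies on a line. Our main theorem shows that this is the only kind of failure that can occur.

\begin{theorem}\label{T:main}
Every uniformly distributed point set $X\subset\R^d$ is a crystal. Moreover:
\begin{itemize}
\item[\rm(a)] $X$ is a finite union of orbits of a discrete group $H\cong\Z^k$ of isometries, which acts as a lattice of translations on some $k$-dimensional affine subspace. If $X$ is relatively dense, it is periodic.
\item[\rm(b)] Up to isometry, only finitely many uniformly distributed subsets of $\R^d$ have the same spectrum as $X$.
\end{itemize}
\end{theorem}

No density or growth hypothesis is made in Theorem~\ref{T:main}. For relatively dense sets the argument gives a characterization of periodicity.

\begin{theorem}\label{T:finite}
For a relatively dense point set $X\subset\R^d$ the following are equivalent:
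\begin{itemize}
\item[\rm(a)] $X$ is periodic.
\item[\rm(b)] $X$ has a balanced coloring with finitely many colors.
\item[\rm(c)] The points of $X$ have only finitely many different spectra.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{T:main} answers (Q3) in the sense in which Bieberbach's theorems describe crystals. The uniformly distributed sets are those finite unions of orbits of a discrete group for which the finitely many spectra agree. We do not enumerate the unions with this property.
\end{remark}

\section{Exotic patterns in the plane}
\label{S:exotic}

\subsection{Latin colorings of lattices}

The construction starts from a coloring in which each color sees all the other colors in the same way. Colors can then be merged freely.

\begin{lemma}\label{L:latin}
Let $L$ be a lattice, $p$ a prime, and $\varphi:L\to\Z/p$ a surjective homomorphism. Suppose that an orthogonal map $A$ satisfies $AL=L$ and $\varphi(Av)=g\varphi(v)$, where $g$ generates $(\Z/p)^\times$. Then every coloring of $L$ in which the color of $v$ depends only on $\varphi(v)$ is balanced. For nonempty $T\subset\Z/p$, the set $X_T=\varphi^{-1}(T)$ is uniformly distributed, and its spectrum depends only on $\#T$.
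\end{lemma}

\begin{proof}
Let $\nu_c(r)$ be the number of $v\in L$ with $|v|=r$ and $\varphi(v)=c$. Applying $A$ gives $\nu_{gc}=\nu_c$, so $\nu_c=\nu_1$ for all $c\neq0$. Hence the number of points of $X_T$ at distance $r$ from $x\in L$ is
\[
\sum_{t\in T}\nu_{t-\varphi(x)}(r)=
\begin{cases}
\nu_0(r)+(\#T-1)\,\nu_1(r)&\text{if }x\in X_T,\\
\#T\cdot\nu_1(r)&\text{if }x\notin X_T.
\end{cases}
\]
All assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{T:plane}}

Take $L=\Z^2$, $p=5$ and $\varphi(a,b)=a+2b$. The quarter turn $A(a,b)=(-b,a)$ multiplies $\varphi$ by $2$, which generates $(\Z/5)^\times$. By Lemma~\ref{L:latin}, $X=X_{\{0,\pm1\}}$ is uniformly distributed. One period of $\varphi$ is the Latin square on the left below, familiar from the perfect Lee code of \cite[Golomb and Welch]{GW70}. Merging the symbols $0,1,4$ into $R$ and $2,3$ into $B$ gives a two-color Latin rectangle in the sense of \cite{FGSBL22}. The set $X$ is its red class.
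\[
\begin{bmatrix}
0&1&2&3&4\\ 2&3&4&0&1\\ 4&0&1&2&3\\ 1&2&3&4&0\\ 3&4&0&1&2
\end{bmatrix}
\qquad\qquad
\begin{bmatrix}
R&R&B&B&R\\ B&B&R&R&R\\ R&R&R&B&B\\ R&B&B&R&R\\ B&R&R&R&B
\end{bmatrix}
\]
The origin is a center of symmetry of $X$. A point $x$ with $\varphi(x)=1$ is not, because reflection in $x$ sends $0\in X$ to $2x\notin X$. Therefore no symmetry of $X$ maps $0$ to $x$.

Next take $L=\Z[\omega]$ with $\omega=e^{2\pi i/3}$, $p=7$, and the ring homomorphism $\varphi(a+b\omega)=a+2b$. Multiplication by $-\omega$ multiplies $\varphi$ by $5$, which generates $(\Z/7)^\times$. So $X_{\{0,\pm1\}}$ and $X_{\{1,2,4\}}$ are uniformly distributed with the same spectrum. The first is not homogeneous, by the argument just given. The second is a single orbit of the group generated by multiplication by $\omega$ and the translations in $\ker\varphi$. \qed

\begin{remark}
Products of uniformly distributed sets are uniformly distributed. So $X\times\Z^{d-2}$ is a relatively dense inhomogeneous example in each dimension $d\ge2$. Each point of $X$ has two nearest neighbors. They lie in opposite directions when $\varphi=0$, and in perpendicular directions otherwise. Counting opposite pairs of nearest neighbors shows that $\Sym(X^k)$ has at least $k+1$ orbits on $X^k\subset\R^{2k}$. Thus the number of orbits in Theorem~\ref{T:main} has no bound independent of $d$.
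\end{remark}

\section{Limits of point sets}
\label{S:limits}

For nonempty closed sets we write $A_j\to A$ if $\dist(\cdot,A_j)\to\dist(\cdot,A)$ locally uniformly. Then each point of $A$ is a limit of points $a_j\in A_j$, and each accumulation point of such a sequence lies in $A$. This topology is metrizable. By the Arzel\`a--Ascoli Theorem, the closed sets that meet a given closed ball form a compact space.

Fix a finite set $\NN$ of spectra. Let $\XX=\XX(\NN)$ be the family of point sets in $\R^d$ all of whose points have their spectrum in $\NN$. This family is invariant under isometries. Let $D\subset[0,\infty)$ be the union of the supports of the members of $\NN$. The set $D$ is finite in each bounded interval, and it contains every distance in every $X\in\XX$. In particular, there is $r_0>0$ such that distinct points of any $X\in\XX$ are at least $r_0$ apart.

\subsection{Patches}

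\begin{lemma}\label{L:patch}
Suppose that $X_j\in\XX$ and $X_j\to X$. Let $x\in X$ and $R>0$. For all large $j$ there is an isometry $T_j$ of $\R^d$ such that
\[
T_jX_j\cap B[x,R]=X\cap B[x,R].
\]
Consequently $X\in\XX$.
\end{lemma}

\begin{proof}
The points of $X$ are at least $r_0$ apart, so $F=X\cap B[x,R]$ is finite. For each $y\in F$ choose $y_j\in X_j$ with $y_j\to y$. For $y,y'\in F$, the distances $|y_j-y'_j|$ lie in $D$ and converge, so they eventually equal $|y-y'|$. Hence for large $j$ some isometry $T_j$ maps each $y_j$ to $y$.

Suppose that $X_j\cap B[x_j,R]$ contains a point other than the $y_j$ for infinitely many $j$. These points accumulate at some $y\in F$, which is impossible because they are at least $r_0$ away from $y_j$. This proves the first claim. It follows that on each interval $[0,R]$ the spectrum of $x$ agrees with a member of $\NN$. Since $\NN$ is finite, $n_x\in\NN$.
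\end{proof}

\subsection{Slabs}

\begin{definition}
A point set $Y$ is a \emph{slab} along a linear subspace $V$, with constant $C$, if every point of $Y$ is within $C$ of $V$ and every point of $V$ is within $C$ of $Y$.
\end{definition}

The slabs along $\R^d$ are the relatively dense sets, and the slabs along $\{0\}$ are the finite sets. In the next proof, the doubling estimate and the expansion in Gaussian moments follow \cite{P87,KoP87,KiP02}. The additional step is to pass to a limit whose span is as small as possible.

\begin{proposition}\label{P:slab}
If $X$ is uniformly distributed, then some limit of translates of $X$ is a slab.
\end{proposition}

\begin{proof}
Let $\NN$ consist of the spectrum of $X$. The proof has four steps.

1. \emph{Moments.} Let $0\in Y\in\XX$. The quantities
\[
N(r)=\#(Y\cap B[0,r]),\qquad
\Theta(s)=\sum_{y\in Y}e^{-s|y|^2}=\int_0^\infty N\big(\sqrt{t/s}\big)e^{-t}\,dt
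\]
depend only on the spectrum. A maximal subset of $Y\cap B[0,2r]$ with mutual distances greater than $r$ has at most $5^d$ points, by comparison of volumes. Hence $N(2r)\le5^dN(r)$ and $\Theta(s/4)\le5^d\Theta(s)$.

Choose $y\in Y$ at random with probability $e^{-s|y|^2}/\Theta(s)$, and put $\xi=\sqrt s\,y$. Then
\begin{equation}\label{E:moment}
\E\,e^{3|\xi|^2/4}=\Theta(s/4)/\Theta(s)\le5^d .
\end{equation}
For $x\in Y$, uniform distribution gives $\sum_ye^{-s|y-x|^2}=\Theta(s)$, that is,
\[
\E\,e^{2\sqrt s\langle x,\xi\rangle}=e^{s|x|^2}.
\]
We expand both sides as $s\to0$, using \eqref{E:moment} to bound the remainder. For each fixed $x\in Y$ this gives
\[
|x|^2=\langle b_s,x\rangle+\langle Q_sx,x\rangle+O(\sqrt s),
\qquad b_s=\frac{2\,\E\,\xi}{\sqrt s},\quad Q_s=2\,\E\,\xi\xi^{\mathsf T}.
\]
The matrices $Q_s$ are positive semidefinite, and bounded by \eqref{E:moment}. So $\langle b_s,x\rangle$ is bounded as $s\to0$, for each $x\in Y$. Since $b_s$ lies in the linear span of $Y$, it is bounded too.

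The number $\tr Q_s$ depends only on the spectrum. Fix a sequence $s\to0$ along which it converges, say to $\tau$. Along a subsequence, which may depend on $Y$, we have $b_s\to b$ and $Q_s\to Q$. The vector $b$ and the range of $Q$ lie in the span of $Y$. Moreover $\tr Q=\tau$, and
\begin{equation}\label{E:quadric}
\langle(I-Q)x,x\rangle=\langle b,x\rangle\qquad\text{for all }x\in Y .
\end{equation}

2. \emph{If $\langle y,e\rangle$ is bounded below on $Y$, then $Qe=0$.} Put $t=\langle\xi,e\rangle$. Then $t\ge-O(\sqrt s)$ and $\E\,t=\sqrt s\langle b_s,e\rangle/2\to0$, so $\E|t|\to0$. By H\"older's inequality and \eqref{E:moment},
\[
\E\,t^2\le(\E|t|)^{2/3}(\E\,t^4)^{1/3}\to0 .
\]
Thus $\langle Qe,e\rangle=0$, and so $Qe=0$.

3. \emph{Minimal span.} Among the limits of translates of $X$ that contain $0$, choose one, $Y$, whose linear span $E$ has least dimension. By Lemma~\ref{L:patch}, $Y\in\XX$. If $y_j\in Y$ and $Y-y_j\to Y'$, then $Y'$ is also a limit of translates of $X$, and $0\in Y'\subset E$. So $Y'$ spans $E$.

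We claim that $(I-Q)y$ is bounded on $Y$. If not, choose $y_j\in Y$ so that the vectors $u_j=2(I-Q)y_j-b\in E$ satisfy $|u_j|\to\infty$. We may assume that $u_j/|u_j|\to u$ and $Y-y_j\to Y'$. Subtracting \eqref{E:quadric} at $y_j$ from \eqref{E:quadric} at $y_j+w$ gives
\[
\langle u_j,w\rangle+\langle(I-Q)w,w\rangle=0\qquad\text{for all }w\in Y-y_j .
\]
Divide by $|u_j|$ and pass to the limit. We find that $Y'$ is orthogonal to the unit vector $u\in E$, which is a contradiction.

Therefore $Y$ lies within bounded distance of $V=\ker(I-Q)$. By step 2, $Q$ vanishes on $V^\perp$. Hence $Q=\pi_V$ and $\dim V=\tau$.

4. \emph{No holes.} Suppose that $v_j\in V$ and $r_j=\dist(v_j,Y)\to\infty$. Let $y_j\in Y$ be nearest to $v_j$. Along a subsequence, $Y-y_j\to Y'$, and $(y_j-v_j)/r_j$ tends to a unit vector $e$. Since $y_j$ stays within bounded distance of $V$, we have $e\in V$. The balls $B(v_j,r_j)$ miss $Y$, so $\langle y,e\rangle\ge0$ on $Y'$. Also $Y'$ lies within bounded distance of $V$.

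The span of $Y'$ has least dimension, so step 3 applies to $Y'$. Its matrix $Q'$ is therefore an orthogonal projection of rank $\tau$. By step 2, $Q'$ vanishes on $V^\perp$ and on $e$, so its rank is less than $\dim V=\tau$. This contradiction shows that $Y$ is a slab along $V$.
\end{proof}

\section{The Rigidity Lemma}
\label{S:rigid}

We return to an arbitrary finite set $\NN$ of spectra.

\begin{definition}
A set $Y\in\XX$ is \emph{rigid} if there is $R>0$ with the following property. If $y\in Y$, $X'\in\XX$ and $X'\cap B[y,R]=Y\cap B[y,R]$, then $X'=Y$.
\end{definition}

\begin{theorem}[Rigidity Lemma]\label{T:rigid}
If $Y_0\in\XX$ is a slab, then some limit of translates of $Y_0$ is a rigid slab along the same subspace.
\end{theorem}

The idea is as follows. Suppose that two members of $\XX$ agree on a large ball. Their spectra at the center are equal, so the nearest disagreement must be a tie between a point of one set and a point of the other. By looking at the disagreements from far away we transfer these ties to subspaces of smaller and smaller dimension. Eventually the disagreements become relatively dense. A projection of the set then contains a positive density of points more than recurrence allows.

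Looking at a nearest disagreement is standard in the local theory of crystals. Passing from large balls to half-spaces is standard in the theory of expansive actions \cite[Boyle and Lind]{BL97}.

Let $Y_0$ be a slab along $V$ with constant $C$. The closure of $\{Y_0+v:v\in V\}$ is a compact subset of $\XX$, on which $V$ acts by translation. It consists of slabs along $V$ with constant $C$. Choose a minimal nonempty closed invariant subset $\Omega$, and fix $Y\in\Omega$. By minimality, each member of $\Omega$ is a limit of $V$-translates of any other. We prove that $Y$ is rigid.

\subsection{Ties}

\begin{lemma}\label{L:span}
There is $\rho>0$ such that, for every $y\in Y$, the set $Y\cap B(y,\rho)$ has the same affine hull as $Y$.
\end{lemma}

\begin{proof}
Let $l$ be the dimension of the affine hull of $Y$. Since $Y$ is a limit of translates of any $Z\in\Omega$, each such $Z$ contains $l+1$ affinely independent points. Having $l+1$ such points in $B(0,\rho')$ is an open condition on $Z$. By compactness, one value of $\rho'$ works for all $Z\in\Omega$. Apply this to $Z=Y-\pi_Vy$, and take $\rho=\rho'+C$.
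\end{proof}

\begin{lemma}\label{L:tie}
There are $r_1,\varepsilon_0>0$ with the following property. Let $X'\in\XX$ be different from $Y$, and let $S$ be the symmetric difference of $X'$ and $Y$. If $y\in Y$ and $\dist(y,S)\ge r_1$, then $y$ has nearest points $p,p'$ in $S$ such that
\[
p\in Y\setminus X',\qquad p'\in X'\setminus Y,\qquad |p-p'|\ge\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
Put $\ell=\rho+2C+1$. Choose $r_1\ge\ell$ so large that any two members of $\NN$ differ somewhere on $[0,r_1)$. Put $C_1=\ell+2C+\rho$. Choose $\varepsilon_0\in(0,1)$ smaller than every gap between distinct elements of $D\cap[0,C_1+1]$.

Let $r=\dist(y,S)\ge r_1$. The sets $Y$ and $X'$ agree on $B(y,r)$. So the spectra of $y$ in these two sets agree on $[0,r)$, and hence everywhere. The sphere of radius $r$ about $y$ therefore contains equally many points of $Y$ and of $X'$. It also meets $S$. Thus it contains points $p\in Y\setminus X'$ and $p'\in X'\setminus Y$.

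Let $w$ be the point at distance $\ell$ from $p$ on the segment from $p$ to $y$. By convexity $w$ is within $C$ of $V$, so there is $z\in Y$ with $|z-w|\le2C$. Then $|z-y|\le r-\rho-1$, so $B(z,\rho)\subset B(y,r)$. Hence each point $q$ of $F=Y\cap B(z,\rho)$ also lies in $X'$, and it satisfies $|q-p|\le C_1$.

Suppose that $|p-p'|<\varepsilon_0$. For $q\in F$, the numbers $|q-p|$ and $|q-p'|$ lie in $D\cap[0,C_1+1]$ and differ by less than $\varepsilon_0$. So they are equal. The affine function $q\mapsto|q-p'|^2-|q-p|^2$ thus vanishes on $F$. By Lemma~\ref{L:span} it vanishes at $p$. This gives $p=p'$, a contradiction.
\end{proof}

\subsection{Descent}

Call a subspace $W$ \emph{admissible} if it contains $V^\perp$. Then $W=U\oplus V^\perp$, where $U=W\cap V$. For $A,A'\subset W$, write $A\preceq A'$ if, for every finite $F\subset A$ and every $\eta>0$, there is $u\in U$ such that each point of $F+u$ is within $\eta$ of $A'$.

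The relation $A\preceq A'$ is preserved when $A$ is replaced by a subset, by its closure, or by a $U$-translate. It is also preserved when both sets are projected to a smaller admissible subspace. By minimality,
\begin{equation}\label{E:minimal}
\pi_WY\preceq\pi_WZ\qquad\text{for every }Z\in\Omega .
\end{equation}

\begin{definition}
A \emph{configuration} on an admissible subspace $W$ is a triple $(Z,S,P)$, where $Z\in\Omega$, the sets $P\subset S\subset W$ are closed and nonempty, and
\begin{equation}\label{E:config}
\pi_WZ\cup P\preceq\pi_WY .
\end{equation}
A point $z\in\pi_WZ$ is \emph{tied} if it has two nearest points in $S$ that are at least $\varepsilon_0$ apart, one of which lies in $P$. The configuration is \emph{tied} if every point of $\pi_WZ$ is tied.
\end{definition}

By \eqref{E:config}, the set $\pi_WZ\cup P$ lies within $C$ of $U$.

\begin{lemma}\label{L:descent}
Let $(Z_j,S_j,P_j)$ be configurations on $W$. Suppose that every $z\in\pi_WZ_j$ with $\dist(z,S_j)\ge r_1$ is tied, and that there are $z_j\in\pi_WZ_j$ with $\dist(z_j,S_j)\to\infty$. Then there is a tied configuration on an admissible hyperplane $W'$ of $W$.
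\end{lemma}

\begin{proof}
The proof has two steps.

1. \emph{Passing to a half-space.} Put $d_j=\dist(z_j,S_j)$. For large $j$ the point $z_j$ is tied, so it has a nearest point $p_j\in P_j$. Translate the $j$th configuration, together with $z_j$, by $-\pi_Vp_j\in U$. We may thus assume that $p_j\in V^\perp$ and $|p_j|\le C$. Along a subsequence,
\[
Z_j\to Z\in\Omega,\qquad S_j\to S,\qquad P_j\to P,\qquad p_j\to p,\qquad (p_j-z_j)/d_j\to e .
\]
Here $p\in P\cap V^\perp$. The unit vector $e$ lies in $U$, because $p_j$ and $z_j$ are within $C$ of $U$.

Every finite subset of $\pi_WZ\cup P$ is a limit of finite subsets of $\pi_WZ_j\cup P_j$. So \eqref{E:config} holds, and $(Z,S,P)$ is a configuration. For $a_j\in S_j$, the inequality $|a_j-z_j|\ge d_j$ reads
\[
|a_j-p_j|^2+2\langle a_j-p_j,\,p_j-z_j\rangle\ge0 .
\]
Divide by $d_j$ and pass to the limit. Since $\langle p,e\rangle=0$, we obtain
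\begin{equation}\label{E:half}
\langle a,e\rangle\ge0\qquad\text{for all }a\in S .
\end{equation}

Let $z\in\pi_WZ$ with $\dist(z,S)>r_1$. Then $z$ is a limit of points of $\pi_WZ_j$ whose distances to $S_j$ tend to $\dist(z,S)$. These points are eventually tied. Along a subsequence their two nearest points converge to nearest points of $z$ in $S$. Hence $z$ is tied.

2. \emph{Looking from far away.} Put
\[
W'=W\cap e^\perp,\qquad S'=S\cap W',\qquad P'=P\cap W' .
\]
The subspace $W'$ is admissible, and $p\in P'$. Choose $t_j\to\infty$ such that $Z+t_je\to Z'\in\Omega$. The set $\pi_{W'}Z'\cup P'$ lies in the closure of $\pi_{W'}(\pi_WZ\cup P)$. Therefore $(Z',S',P')$ is a configuration on $W'$.

Let $z'\in\pi_{W'}Z'$. There are points $z'_j-h_je\in\pi_WZ$ with $z'_j\in W'$, $z'_j\to z'$ and $h_j\to\infty$. By \eqref{E:half} their distance to $S$ is at least $h_j$, so they are eventually tied. Let $a'_j+\theta_je$ be any nearest point of $z'_j-h_je$ in $S$, where $a'_j\in W'$ and $\theta_j\ge0$. Comparison with an arbitrary $q\in S'$ gives
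\begin{equation}\label{E:compare}
2h_j\theta_j+\theta_j^2+|z'_j-a'_j|^2\le|z'_j-q|^2 .
\end{equation}
Thus $a'_j$ is bounded and $\theta_j\to0$. Every accumulation point of these nearest points lies in $S'$, and by \eqref{E:compare} it is a nearest point of $z'$ in $S'$. Apply this to both points of the tie along a common subsequence. The two limits are at least $\varepsilon_0$ apart, and one of them lies in $P'$. So $z'$ is tied.
\end{proof}

\subsection{Density}

\begin{lemma}\label{L:notie}
There is no tied configuration on any admissible subspace.
\end{lemma}

\begin{proof}
Suppose that $(Z,S,P)$ is a tied configuration on $W$, with $\dim W$ as small as possible. Applying Lemma~\ref{L:descent} to the constant sequence, we see that $\dist(\cdot,S)$ is bounded on $\pi_WZ$, say by $M$. We draw two conclusions from the ties.

First, every point of $U$ is within $C$ of $\pi_WZ$, and hence within $C+M$ of $P$.

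Second, each $z\in\pi_WZ$ has two nearest points in $S$ that are at least $\varepsilon_0$ apart. So $\dist(z,S)\ge\varepsilon_0/2$. Thus the distance between $\pi_WZ$ and $P$ exceeds $\varepsilon=\varepsilon_0/3$.

Let $k=\dim U$, and identify $U$ with $\R^k$. For $u\in U$ and $L>0$ put
\[
K(u,L)=\big(u+(-L/2,L/2)^k\big)+V^\perp .
\]
For a bounded set $A$, let $\sigma(A)$ be the largest number of points of $A$ with mutual distances greater than $\varepsilon$. For $A\subset W$ within $C$ of $U$, define the finite number
\[
m(A)=\limsup_{L\to\infty}\ L^{-k}\sup_{u\in U}\sigma\big(A\cap K(u,L)\big).
\]
When $k=0$ this is just $\sigma(A)$. The boxes $K(u,L)$ are open in $W$, and the inequalities defining $\sigma$ are strict. Hence $A\preceq A'$ implies $m(A)\le m(A')$.

By the first conclusion there is $\delta>0$ such that $\sigma(P\cap K(u,L))\ge\delta L^k$ for all $u$ and all large $L$. By the second, $\sigma$ is additive on the parts of $\pi_WZ$ and $P$ in any box. Using \eqref{E:config} and \eqref{E:minimal}, we obtain
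\[
m(\pi_WY)\ \ge\ m(\pi_WZ\cup P)\ \ge\ m(\pi_WZ)+\delta\ \ge\ m(\pi_WY)+\delta .
\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rigid}}

Suppose that $Y$ is not rigid. Then there are $y_j\in Y$ and $X_j\in\XX$, with $X_j\neq Y$, that agree with $Y$ on $B[y_j,j]$. Let $S_j$ be the symmetric difference of $X_j$ and $Y$, and put $P_j=Y\setminus X_j$. Then $\dist(y_j,S_j)\to\infty$.

By Lemma~\ref{L:tie}, $P_j$ is nonempty for large $j$. Since $P_j\subset Y$, the triple $(Y,S_j,P_j)$ is then a configuration on $\R^d$. By the same lemma, every $y\in Y$ with $\dist(y,S_j)\ge r_1$ is tied. Lemma~\ref{L:descent} now produces a tied configuration, contrary to Lemma~\ref{L:notie}. \qed

\section{Crystals}
\label{S:structure}

We use the following form of Bieberbach's theorem \cite[Ratcliffe, Section~5.4]{R06}. A discrete group of isometries of a Euclidean space has a subgroup $H\cong\Z^k$ of finite index that preserves a $k$-dimensional affine subspace and acts on it as a lattice of translations.

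\begin{proposition}\label{P:crystal}
Let $X\in\XX$, and suppose that some limit of translates of $X$ is a slab. Then $X$ is rigid and is a crystal. Moreover, $X$ has the form described in Theorem~{\rm\ref{T:main}(a)}.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:rigid}, some limit $Y$ of translates of $X$ is rigid, with radius $R$, say. By Lemma~\ref{L:patch}, an isometric copy of $X$ agrees with $Y$ on a ball $B[y,R]$ with $y\in Y$. This copy equals $Y$. Hence $X$ itself is rigid.

The patches $X\cap B[x,R]$, for $x\in X$, have a bounded number of points. All distances within them lie in the finite set $D\cap[0,2R]$. So these patches, with their centers marked, fall into finitely many congruence classes. Suppose that an isometry $T$ carries $x$ to $x'$, and the patch at $x$ to the patch at $x'$. Then $TX$ and $X$ agree on $B[x',R]$, so $TX=X$. Therefore $\Sym(X)$ has finitely many orbits on $X$.

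An element of $\Sym(X)$ that is close enough to the identity fixes a finite subset of $X$ that spans the affine hull, and so is the identity. Thus $\Sym(X)$ is discrete. Let $H\cong\Z^k$ be the subgroup given by Bieberbach's theorem. Then $X$ is a finite union of $H$-orbits. In particular, $X$ lies within bounded distance of the invariant $k$-dimensional subspace. If $X$ is relatively dense, this forces $k=d$, so $X$ is periodic.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Let $\NN$ consist of the spectrum of $X$. Propositions~\ref{P:slab} and~\ref{P:crystal} show that $X$ is a crystal and that (a) holds. They also show that every member of $\XX$ is rigid.

For (b), suppose that $X_1,X_2,\ldots\in\XX$ are pairwise non-isometric. After translating them to contain $0$ and passing to a subsequence, we have $X_j\to X_\infty\in\XX$. The set $X_\infty$ is rigid. By Lemma~\ref{L:patch}, $X_j$ is isometric to $X_\infty$ for all large $j$, which is a contradiction. \qed

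\subsection{Proof of Theorem~\ref{T:finite}}

If $X$ is periodic, its coloring by translates of the lattice is balanced, so (a) implies (b). In a balanced coloring, nodes of the same color have the same spectrum, so (b) implies (c). If (c) holds, let $\NN$ be the set of spectra of $X$. Since $X$ is a slab along $\R^d$, Proposition~\ref{P:crystal} gives (a). \qed

\subsection{The plane and lattice networks}

\begin{corollary}
A uniformly distributed point set in the plane is finite, or is a finite union of orbits of the cyclic group generated by one translation, or is periodic.
\end{corollary}

\begin{proof}
These are the cases $k=0,1,2$ of Theorem~\ref{T:main}(a). When $k=1$, a generator of $H$ is a translation or a glide reflection, so its square is a translation.
\end{proof}

The next result is an analog, in all dimensions and with couplings at all distances, of the planar periodicity theorem of \cite{ADGW05}.

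\begin{corollary}
Let $L\subset\R^d$ be a lattice of rank $d$. Every balanced coloring of the distance network of $L$ with finitely many colors is invariant under a sublattice of finite index.
\end{corollary}

\begin{proof}
Given colors $c$ and $c'$, some node of color $c$ has a node of color $c'$ at some distance $r$. By balance, so does every node of color $c$. Hence each color class is relatively dense. It is also uniformly distributed, so it is periodic by Theorem~\ref{T:main}. Its periods lie in $L$, and thus form a sublattice of finite index. Intersect these finitely many sublattices.
\end{proof}

\section{Connected exotic measures}
\label{S:connected}

Finally we show that Theorem~\ref{T:main} is special to dimension $0$, even for smooth compact supports. We use a continuous balanced coloring, in which the colors are the level sets of a function on a sphere.

The following facts are due to \cite[Ozeki and Takeuchi]{OT75}; see also \cite[Ferus {\it et al.}]{FKM81}, and \cite[M\"unzner]{M80} for connectedness. There is a smooth surjection $f:S^{15}\to[-1,1]$ that satisfies
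\begin{equation}\label{E:iso}
|\nabla f|^2=16(1-f^2),\qquad \Delta f=c-72f
\end{equation}
for a constant $c$. Its level sets $M_t=f^{-1}(t)$, for $|t|<1$, are compact connected hypersurfaces, and they are not orbits of any subgroup of $O(16)$. The proof below rests on the well-known fact that the Laplacian preserves functions of $f$.

\begin{theorem}
For $|t|<1$, the surface measure of $M_t$ is uniformly distributed in $\R^{16}$. The set $M_t$ is not a finite union of orbits of a group of isometries. In particular, the measure is not homogeneous.
\end{theorem}

\begin{proof}
Let $\kappa$ be a continuous function on $[0,2]$, and define
\[
Ku(x)=\int_{S^{15}}\kappa(|x-y|)\,u(y)\,dy .
\]
By the Funk--Hecke formula, $K$ acts as a scalar on each eigenspace of $\Delta$. By \eqref{E:iso}, the span of $1,f,\ldots,f^j$ is invariant under $\Delta$. It is therefore spanned by eigenfunctions, and so it is invariant under $K$. By uniform approximation, $K(\psi\circ f)$ is constant on $M_t$ for every continuous function $\psi$.

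Now let $\psi$ run through an approximate identity at $t$. Since $|\nabla f|$ is a positive constant on $M_t$, the coarea formula shows that $\int_{M_t}\kappa(|x-y|)\,dy$ is independent of $x\in M_t$. As $\kappa$ is arbitrary, the measure is uniformly distributed.

The set $M_t$ lies in no hyperplane, since otherwise it would be a round sphere and hence an orbit. So $S^{15}$ is the only sphere that contains it, and its full symmetry group is a closed subgroup of $O(16)$. The orbits of this group are compact. If there were finitely many of them on the connected set $M_t$, there would be only one, which is false.
\end{proof}

Thus the theorem of \cite{LP19} that a connected uniformly distributed curve is homogeneous does not extend to submanifolds of arbitrary dimension.

\end{document}
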